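\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tnorm}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\C}{\mathcal C}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\baselineskip 18pt

\title[Invariant half-spaces of typical contractions]
      {Invariant half-spaces of typical contractions on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


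\begin{abstract}
  Grivaux, Matheron and Menet asked whether a typical contraction on
  $\ell_p$, in the sense of Baire category, has a non-trivial
  invariant subspace. We show that it does, on $\ell_p$ for every
  $1<p<\infty$ and on $c_0$, for both the strong and the strong$^*$
  operator topology. In fact, a typical contraction has invariant
  half-spaces and is reflexive. The same holds on $L_p[0,1]$, and for
  typical positive contractions. For the strong$^*$ topology on
  $\ell_p$ or $c_0$, every invariant subspace of a typical contraction
  is hyperinvariant.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Banach spaces in this paper may be real or complex. Operators are
bounded and linear, subspaces are closed, and square brackets denote
closed linear spans. As in~\cite{APTT}, a \term{half-space} is a
subspace whose dimension and codimension are both infinite. The set of
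operators of norm at most one on a Banach space $X$ is denoted
by~$\mathcal B_1(X)$. We consider two topologies on it: $T_k\to T$ in
SOT if $T_kx\to Tx$ for all $x\in X$, and $T_k\to T$ in SOT$^*$ if, in
addition, $T_k^*f\to T^*f$ in norm for all $f\in X^*$. The first
topology is Polish when $X$ is separable, and the second when $X^*$ is.

\begin{definition}
  Let $\C$ be a Polish space of operators. A \term{typical} member of
  $\C$ has a given property if the operators with this property
  contain a dense $G_\delta$ subset of~$\C$.
\end{definition}

\begin{definition}
  For an operator $T$ on $X$, $x\in X$ and $f\in X^*$, the scalar
  sequence $\omega_T(x,f)=\bigl(f(T^nx)\bigr)_{n=0}^\infty$ is called
  a \term{weak orbit} of~$T$.
\end{definition}

Our subject is the following question of Grivaux, Matheron and
Menet~\cite{GMM1}: \emph{Does a typical contraction on $\ell_p$ or
$c_0$ have a non-trivial invariant subspace?} Operators without such
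subspaces have recently been announced on Hilbert space and on the
reflexive $L_p$ spaces (see~\cite{Lp} and the references there), as
has a Hilbert space operator without non-trivial hyperinvariant
subspaces~\cite{OpenAI}. The question is whether such operators are
the rule or the exception.

The answer was known for $p=1$ and $p=2$. Eisner and
M\'atrai~\cite{EM} proved that an SOT-typical contraction on complex
$\ell_2$ is unitarily equivalent to the backward shift of infinite
multiplicity. It is shown in~\cite{GMM1} that an SOT-typical
contraction on $\ell_1$ has eigenvalues, and that the theorem of Brown,
Chevreau and Pearcy~\cite{BCP} applies to an SOT$^*$-typical
contraction on~$\ell_2$. The same paper explains why these arguments go
no further. On $\ell_p$ with $1<p<\infty$, an SOT$^*$-typical
contraction has no eigenvalues. For $p\ne2$ it is not polynomially
bounded, so the theorem of Ambrozie and M\"uller~\cite{AM} does not
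apply. The problem is studied further in~\cite{GMM2}.
Gillet~\cite{Gillet} considered it for positive contractions, and
obtained an affirmative answer on $\ell_1$ and~$\ell_2$. As far as we
know, both versions have remained open for all other values of~$p$, and
for~$c_0$.

We settle these remaining cases. Corollary~\ref{answer} gives invariant
half-spaces for typical contractions and typical positive contractions,
in both topologies, on a class of spaces that contains $\ell_p$ and
$L_p[0,1]$ ($1<p<\infty$) and~$c_0$. In Section~\ref{reflexive} we show
that these operators are even reflexive. In Section~\ref{hyper} we
prove that all invariant subspaces of an SOT$^*$-typical contraction on
$\ell_p$ or $c_0$ are hyperinvariant; we have not seen this result
before even for $p=2$.

The approach has a parallel in the work of Androulakis, Popov, Tcaciuc and
Troitsky~\cite{APTT} on almost invariant half-spaces. They consider the
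resolvent vectors $h(\lambda,x)=(\lambda^{-1}I-T)^{-1}x$, which for
small $\lambda\ne0$ satisfy
\begin{equation}\label{resolvent}
  f\bigl(h(\lambda,x)\bigr)=\lambda\sum_{n=0}^\infty f(T^nx)\lambda^n.
\end{equation}
Their idea is to choose the analytic function on the right first, and
then to find a functional that produces it. Thus they prescribe a weak
orbit $(c_0,c_1,\dots)$. They also prescribe each of its delays
$(0,\dots,0,c_0,c_1,\dots)$, and the main work is to keep all the
functionals bounded. We likewise prescribe weak orbits, but treat the vector $x$ as
an unknown too. We measure a sequence by the cost of realizing it as a
weak orbit of \emph{some} contraction on the space. The central
observation, Lemma~\ref{one-step}, is that a delay by one step at most
doubles this cost. It takes the place of polynomial boundedness.

The passage from approximate to exact solutions is the iteration of
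S.~Brown \cite{Brown}, in the form developed for systems of equations
by Bercovici, Foias and Pearcy \cite{BFP}. Definition~\ref{flexible}
and Theorem~\ref{main} are modelled on their properties $X_{0,1}$
and~$(\mathbb A_{\aleph_0})$. That such properties lead to reflexivity
is known in Hilbert space; see~\cite{BFP,Bercovici}. We give all the
proofs, since the Hilbert space statements cannot be quoted here.

The next proposition shows which weak orbits we would like to prescribe.

\begin{proposition}\label{half}
  Let $T$ be an operator on~$X$. Suppose that $(x_i)_{i\ge1}$ in $X$
  and $(f_j)_{j\ge1}$ in $X^*$ satisfy $f_j(x_i)=\delta_{ij}$ and
  $f_j(T^nx_i)=0$ for all $i,j,n\ge1$. Then there are subspaces
  $Y_0\subseteq Y$ with $\dim Y/Y_0=\infty$ such that every subspace
  between $Y_0$ and $Y$ is invariant under~$T$. One of these is a
  half-space.
\end{proposition}

\begin{proof}
  Put $Y=[T^nx_i:i\ge1,\ n\ge0]$ and $Y_0=[T^nx_i:i\ge1,\ n\ge1]$. Then
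  $TY\subseteq Y_0$, so every intermediate subspace is invariant. Each
  $f_j$ vanishes on $Y_0$, hence the $x_i$ are linearly independent
  modulo~$Y_0$. The subspace generated by $Y_0$ and $x_2,x_4,\dots$ is
  infinite dimensional, and it is annihilated by the linearly
  independent functionals $f_1,f_3,\dots$.
\end{proof}

\section{Basic tools}\label{tools}

From now on we fix a non-zero separable Banach space $Z$ and
$1<p\le\infty$, with conjugate exponent~$p'$. We put $X=\ell_p(Z)$ if
$p<\infty$, and $X=c_0(Z)$ if $p=\infty$. Let $P_m$ be the projection
onto the first $m$ copies of~$Z$. Both $P_m$ and $P_m^*$ converge
strongly to the identity. Finite direct sums always carry the $\ell_p$
norm.

The letter $\C$ stands either for $\mathcal B_1(X)$ or, if $Z$ is a
Banach lattice, for the closed subset of positive contractions. We
equip $\C$ either with SOT or, if $Z^*$ is separable, with SOT$^*$. By
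relabelling the coordinates we identify $X\oplus\dots\oplus X$ and
$(I-P_m)X$ with~$X$. These identifications are isometric and preserve
positivity, so contractions on those spaces (positive ones, in the
lattice case) may be regarded as members of~$\C$.

For a polynomial $q(z)=\sum c_nz^n$ and a scalar sequence
$s=(s_n)_{n\ge0}$, define
\begin{displaymath}
  \tnorm q=\sup_{T\in\C}\norm{q(T)},\qquad
  s(q)=\sum c_ns_n,\qquad
  \norm s_*=\sup_{\tnorm q\le1}\abs{s(q)}.
\end{displaymath}
Applying $q$ to the right shift on $X$, we see that
$\abs{c_n}\le\tnorm q$ for all~$n$. Also, $\tnorm{z^n}\le1$. Hence
\begin{equation}\label{between}
  \sup_n\abs{s_n}\le\norm s_*\le\sum_n\abs{s_n}.
\end{equation}
Since $\omega_T(x,f)(q)=f\bigl(q(T)x\bigr)$, we have
\begin{equation}\label{bilinear}
  \norm{\omega_T(x,f)}_*\le\norm x\norm f\qquad(T\in\C).
\end{equation}
The sequences with $\norm s_*<\infty$ form a Banach space. Let $\Q$ be
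the closure in it of the finitely supported sequences. Then $\Q$ is
separable and contains~$\ell_1$. In particular, it contains all weak
orbits of operators of norm less than one.

For the contractions on complex $\ell_2$, von Neumann's inequality
shows that $\tnorm q$ is the supremum of $\abs q$ on the unit disk.
Matsaev's conjecture proposed a formula for $\tnorm q$ on $\ell_p$, but
Drury~\cite{Drury} disproved it. We can nevertheless divide by~$z$.

\begin{lemma}\label{one-step}
  If $q$ is a polynomial and $\tilde q(z)=\bigl(q(z)-q(0)\bigr)/z$,
  then $\tnorm{\tilde q}\le2\tnorm q$.
\end{lemma}

\begin{proof}
  Given $T\in\C$, define an operator on $X\oplus X$ by
  \begin{displaymath}
    R=\frac12\begin{pmatrix}T&I\\T^2&T\end{pmatrix}.
  \end{displaymath}
  Thus $R(x_1,x_2)=\frac12(y,Ty)$, where $y=Tx_1+x_2$. We have
  \begin{displaymath}
    \norm{R(x_1,x_2)}\le\tfrac12\,2^{1/p}\norm y
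    \le\tfrac12\,2^{1/p}\,2^{1/p'}\norm{(x_1,x_2)}=\norm{(x_1,x_2)}.
  \end{displaymath}
  If $T$ is positive then so is~$R$. Therefore $R\in\C$. Since
  $R(y,Ty)=(Ty,T^2y)$ for every $y$, induction gives
  \begin{displaymath}
    R^n(0,x)=\tfrac12(T^{n-1}x,T^nx)\qquad(n\ge1).
  \end{displaymath}
  So the first component of $q(R)(0,x)$ is $\frac12\tilde q(T)x$, and
  $\norm{\tilde q(T)x}\le2\tnorm q\norm x$.
\end{proof}

Using this lemma $N$ times would cost a factor of $2^N$, which is too
much for our purposes. Instead, we apply it once to the $N$-th power of
the operator.

\begin{lemma}\label{tail}
  Let $T\in\C$, $x\in X$, $N\ge1$, and $q(z)=\sum c_nz^n$. Then
  \begin{displaymath}
    \Bigl\lVert q(T)x-\sum_{n<N}c_nT^nx\Bigr\rVert
    \le2N\,\tnorm q\,\norm{T^Nx}.
  \end{displaymath}
\end{lemma}

\begin{proof}
  For $0\le j<N$ put $q_j(z)=\sum_{k\ge0}c_{j+kN}z^k$. We claim that
  $\tnorm{q_j}\le\tnorm q$. Indeed, let $S\in\C$, and define $R\in\C$
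  on the sum of $N$ copies of $X$ by
  \begin{displaymath}
    R(y_0,\dots,y_{N-1})=(Sy_{N-1},y_0,\dots,y_{N-2}).
  \end{displaymath}
  The vector $R^{j+kN}(y,0,\dots,0)$ has $S^ky$ in position $j$ and
  zeros elsewhere. So the $j$-th component of $q(R)(y,0,\dots,0)$ is
  $q_j(S)y$, which proves the claim.

  By Lemma~\ref{one-step}, $\tnorm{\tilde q_j}\le2\tnorm q$. It remains
  to observe that $T^N\in\C$ and
  \begin{displaymath}
    q(T)x-\sum_{n<N}c_nT^nx=\sum_{j<N}T^j\,\tilde q_j(T^N)\,T^Nx.
    \qedhere
  \end{displaymath}
\end{proof}

\begin{lemma}\label{continuity}
  Let $T_0\in\C$ with $\norm{T_0}<1$, let $x\in X$, and let
  $\varepsilon>0$. There is an SOT-neighbourhood $\mathcal U$ of $T_0$
  in $\C$ such that
  \begin{displaymath}
    \norm{\omega_T(x,f)-\omega_{T_0}(x,f)}_*\le\varepsilon\norm f
    \qquad(T\in\mathcal U,\ f\in X^*).
  \end{displaymath}
\end{lemma}

\begin{proof}
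  Choose $N\ge1$ with $N\norm{T_0^Nx}<\varepsilon/5$. The maps
  $T\mapsto T^nx$ are SOT-continuous on~$\C$. Hence the conditions
  \begin{displaymath}
    N\norm{T^Nx}<\varepsilon/5\quad\text{and}\quad
    \sum_{n<N}\norm{T^nx-T_0^nx}<\varepsilon/5
  \end{displaymath}
  define a neighbourhood $\mathcal U$ of~$T_0$. Let $T\in\mathcal U$
  and $\tnorm q\le1$. The coefficients of $q$ have modulus at most one,
  so Lemma~\ref{tail}, applied to $T$ and to $T_0$, gives
  $\norm{q(T)x-q(T_0)x}\le\varepsilon$.
\end{proof}

Next we show that \eqref{bilinear} is sharp if we are free to choose
the operator. The use of $\ell_p$-sums to obtain convexity is familiar
from the theory of Fig\`a-Talamanca--Herz algebras.

\begin{lemma}\label{realize}
  Let $s\in\ell_1$ and $\delta,\varepsilon>0$, with
  $\norm s_*\le\delta^2$. There exist $d\in\mathbb N$, $B\in\C$,
  $u\in P_dX$ and $g\in P_d^*X^*$ such that $B=P_dBP_d$, $\norm B<1$,
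  $\norm u\le\delta$, $\norm g\le\delta$, and
  \begin{displaymath}
    \sum_{n=0}^\infty\abs{g(B^nu)-s_n}<\varepsilon.
  \end{displaymath}
\end{lemma}

\begin{proof}
  By homogeneity we may take $\delta=1$. Let $\Omega$ be the set of all
  $\omega_S(u,g)$ with $S\in\C$, $\norm u\le1$ and $\norm g\le1$. It is
  clearly balanced. It is also convex: for $0<t<1$, the sequence
  $t\,\omega_{S_1}(u_1,g_1)+(1-t)\,\omega_{S_2}(u_2,g_2)$ is the weak
  orbit of $S_1\oplus S_2$ given by
  \begin{displaymath}
    u=\bigl(t^{1/p}u_1,(1-t)^{1/p}u_2\bigr),\qquad
    g=\bigl(t^{1/p'}g_1,(1-t)^{1/p'}g_2\bigr).
  \end{displaymath}
  For every polynomial $q$ we have
  $\abs{s(q)}\le\tnorm q=\sup_{\omega\in\Omega}\abs{\omega(q)}$. By the
  Hahn--Banach theorem, $s$ lies in the closure of $\Omega$ for the
  topology of coordinatewise convergence.

  Choose $0<r<1$ with $\sum_n(1-r^n)\abs{s_n}<\varepsilon/3$, and then
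  $N$ with $2\sum_{n\ge N}r^n<\varepsilon/3$. Take
  $\omega=\omega_S(u,g)\in\Omega$ such that
  $\sum_{n<N}\abs{\omega_n-s_n}<\varepsilon/3$. This inequality
  survives if we replace $S$, $u$, $g$ by $P_dSP_d$, $P_du$, $P_d^*g$
  with $d$ large. Having done so, put $B=rS$. As
  $\abs{\omega_n-s_n}\le2$ for all $n$,
  \begin{displaymath}
    \sum_n\abs{g(B^nu)-s_n}
    \le\sum_nr^n\abs{\omega_n-s_n}+\sum_n(1-r^n)\abs{s_n}<\varepsilon.
    \qedhere
  \end{displaymath}
\end{proof}

The last lemma says that an open set places no restriction on what an
operator does on distant coordinates.

\begin{lemma}\label{room}
  Let $\mathcal V$ be a non-empty open subset of~$\C$. For every
  sufficiently large $M$ there is $A\in\C$, with $A=P_MAP_M$ and
  $\norm A<1$, having the following property. If $B\in\C$ satisfies
  $B=(I-P_M)B(I-P_M)$, then $\mathcal V$ contains every $T\in\C$ with
  $\norm{T-A-B}<1/M$. In particular, $A+B\in\mathcal V$.
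\end{lemma}

\begin{proof}
  Fix $S\in\mathcal V$ and put $A_M=(1-1/M)P_MSP_M$. Then $A_M\to S$
  and $A_M^*\to S^*$ strongly. Suppose that the property fails for
  infinitely many $M$, and let $B_M$ and $T_M\notin\mathcal V$ witness
  the failure. Since $\norm{B_Mx}\le\norm{x-P_Mx}$ and
  $\norm{B_M^*f}\le\norm{f-P_M^*f}$, the operators $T_M$ converge to
  $S$ in~$\C$. This is a contradiction. Finally, $A+B$ belongs to $\C$
  because it is the direct sum of $A$ and~$B$.
\end{proof}

\section{Typical contractions}\label{typical}

We now transfer the freedom given by Lemma~\ref{realize} to a single
operator. When there is no doubt about $T$, we write $\omega$
for~$\omega_T$.

\begin{definition}\label{flexible}
  We call $T\in\C$ \term{flexible} if the following two conditions hold.
  \begin{enumerate}
  \item[(a)] Every weak orbit of $T$ belongs to~$\Q$.
  \item[(b)] Let $s\in\Q$ and $\delta,\varepsilon>0$, with
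    $\norm s_*<\delta^2$, and let $E\subseteq X$ and $F\subseteq X^*$ be
    finite. Then there are $u\in X$ and $g\in X^*$, of norm at most
    $\delta$, such that for all $x\in E$ and $f\in F$
    \begin{displaymath}
      \norm{\omega(u,g)-s}_*<\varepsilon,\quad
      \norm{\omega(x,g)}_*<\varepsilon,\quad
      \norm{\omega(u,f)}_*<\varepsilon.
    \end{displaymath}
  \end{enumerate}
\end{definition}

\begin{proposition}\label{generic}
  A typical member of $\C$ is flexible.
\end{proposition}

\begin{proof}
  Let $(x_i)$ be a dense sequence in $X$ consisting of finitely
  supported vectors. Let $(s^k)$ be a dense sequence in the open unit
  ball of $\Q$ consisting of finitely supported sequences. For
  $k,m\in\mathbb N$, let $\mathcal G_{k,m}$ be the set of those
  $T\in\C$ for which there are $u$ and $g$, of norm at most one, such
  that the four numbers
  \begin{equation}\label{four}
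    \begin{aligned}
      &\dist\bigl(\omega_T(x_i,f),\Q\bigr),
      &&\qquad\norm{\omega_T(u,g)-s^k}_*,\\
      &\norm{\omega_T(x_i,g)}_*,
      &&\qquad\norm{\omega_T(u,P_m^*f)}_*
    \end{aligned}
  \end{equation}
  are at most $1/m$ whenever $i\le m$ and $\norm f\le1$.

  We claim that $\mathcal G_{k,m}$ has dense interior. Given a
  non-empty open set $\mathcal V$, take $M$ and $A$ from
  Lemma~\ref{room}, with $M\ge m$ so large that
  $x_1,\dots,x_m\in P_MX$. Apply Lemma~\ref{realize} to $s^k$ in the
  copy $(I-P_M)X$ of~$X$. By~\eqref{between}, we obtain $B$, $u$ and
  $g$, all supported on the coordinates after the $M$-th, such that
  $\norm B<1$, $\norm u\le1$, $\norm g\le1$, and
  $\norm{\omega_B(u,g)-s^k}_*<\frac1{2m}$. The operator $T_0=A+B$ lies
  in $\mathcal V$, has norm less than one, and commutes with~$P_M$. For
  $T=T_0$, the second number in~\eqref{four} is less than $\frac1{2m}$
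  and the other three are zero. Now apply Lemma~\ref{continuity}, with
  $\varepsilon=\frac1{2m}$, to each of $u,x_1,\dots,x_m$. It shows that
  $\mathcal G_{k,m}$ contains a neighbourhood of $T_0$, and the claim
  follows.

  By Baire's theorem, a typical $T$ belongs to every
  $\mathcal G_{k,m}$. Fix such a~$T$. Then $\omega(x_i,f)\in\Q$ for all
  $i$ and $f$, and (a) follows from~\eqref{bilinear}. In (b) we may
  assume that $\delta=1$. Approximate $s$ by some $s^k$, and each
  member of $E$ by some~$x_i$. Take $m$ larger than these indices $i$,
  and so large that $\norm{f-P_m^*f}$ and $(1+\norm f)/m$ are small for
  all $f\in F$. By~\eqref{bilinear}, the pair $u,g$ provided by
  $\mathcal G_{k,m}$ is as required.
\end{proof}

\begin{lemma}\label{correct}
  Let $T$ be flexible and $\delta,\varepsilon>0$. Suppose that
  $x_i\in X$, $f_j\in X^*$ and $s^{ij}\in\Q$ satisfy
  $\norm{s^{ij}-\omega(x_i,f_j)}_*<\delta^2$ for $1\le i,j\le k$. Then
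  there are $x_i'$ and $f_j'$ such that, for $1\le i,j\le k$,
  \begin{displaymath}
    \norm{x_i'-x_i}\le k\delta,\quad\norm{f_j'-f_j}\le k\delta,\quad
    \norm{s^{ij}-\omega(x_i',f_j')}_*<\varepsilon.
  \end{displaymath}
\end{lemma}

\begin{proof}
  Put $\eta=\varepsilon/(k+1)^2$. By (a), the sequences
  $d^{ij}=s^{ij}-\omega(x_i,f_j)$ are in~$\Q$. Go through the pairs
  $(i,j)$ in some order. At each pair apply (b) to $d^{ij}$, with
  $\eta$ in place of $\varepsilon$, and call the result
  $u_{ij},g_{ij}$. Here $E$ consists of $x_1,\dots,x_k$ and the vectors
  chosen so far, and $F$ consists of $f_1,\dots,f_k$ and the
  functionals chosen so far. Set
  \begin{displaymath}
    x_i'=x_i+\sum_{l=1}^ku_{il},\qquad f_j'=f_j+\sum_{l=1}^kg_{lj}.
  \end{displaymath}
  By bilinearity, $\omega(x_i',f_j')$ is a sum of $(k+1)^2$ terms. Two
  of them are $\omega(x_i,f_j)$ and $\omega(u_{ij},g_{ij})$, and their
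  sum is within $\eta$ of~$s^{ij}$. Each of the others has norm less
  than~$\eta$.
\end{proof}

\begin{theorem}\label{main}
  A typical $T\in\C$ has the following property. For every array
  $(s^{ij})_{i,j\ge1}$ of elements of $\Q$, and in particular of
  absolutely summable sequences, there are $x_i\in X$ and $f_j\in X^*$
  such that
  \begin{displaymath}
    f_j(T^nx_i)=s^{ij}_n\qquad(i,j\ge1,\ n\ge0).
  \end{displaymath}
\end{theorem}

\begin{proof}
  By Proposition~\ref{generic}, it is enough to consider a
  flexible~$T$. Choose $0<\alpha_k\le1$ so that
  $\alpha_k\norm{s^{ij}}_*<4^{-k}$ whenever $\max\{i,j\}=k$. A solution
  for the array $(\alpha_i\alpha_js^{ij})$ can be rescaled to a
  solution for $(s^{ij})$. So we may assume that
  $\norm{s^{ij}}_*<4^{-\max\{i,j\}}$.

  We construct $x_i^k$ and $f_j^k$ for $i,j\le k$, by induction on $k$,
  so that
  \begin{equation}\label{stage}
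    \norm{s^{ij}-\omega(x_i^k,f_j^k)}_*<4^{-k-1}\qquad(i,j\le k).
  \end{equation}
  There is nothing to do for $k=0$. Given stage $k-1$, put
  $x_k^{k-1}=0$ and $f_k^{k-1}=0$. Then
  $\norm{s^{ij}-\omega(x_i^{k-1},f_j^{k-1})}_*<4^{-k}$ for all
  $i,j\le k$. Lemma~\ref{correct}, with $\delta=2^{-k}$,
  yields~\eqref{stage}, and it moves each vector and each functional by
  at most~$k2^{-k}$. Hence the limits $x_i=\lim_kx_i^k$ and
  $f_j=\lim_kf_j^k$ exist in norm. By \eqref{bilinear}
  and~\eqref{stage}, $\omega(x_i,f_j)=s^{ij}$.
\end{proof}

\begin{corollary}\label{answer}
  Let $X$ be $\ell_p$ or $L_p[0,1]$ with $1<p<\infty$, or~$c_0$. For
  each of the topologies SOT and SOT$^*$, a typical contraction on $X$
  and a typical positive contraction on $X$ have invariant half-spaces.
  The same is true for each of the Polish spaces $\C$ of
  Section~\ref{tools}.
\end{corollary}

\begin{proof}
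  Apply Theorem~\ref{main} with $s^{ij}=(\delta_{ij},0,0,\dots)$, and
  then Proposition~\ref{half}. We get $\ell_p$ and $c_0$ when $Z$ is
  the scalar field. The space $L_p[0,1]$ is lattice isometric to
  $\ell_p(Z)$ with $Z=L_p[0,1]$.
\end{proof}

\begin{remark}
  In the notation of~\eqref{resolvent}, Theorem~\ref{main} says that
  the functions $\lambda^{-1}f_j\bigl(h(\lambda,x_i)\bigr)$ can be any
  prescribed array of power series with absolutely summable
  coefficients. If we let $s^{1j}$ run through the unit sequences, we
  obtain functionals biorthogonal to $(T^nx_1)_{n\ge0}$. So a typical
  contraction has a vector whose orbit is a minimal sequence. The
  existence of such a vector is a hypothesis in the main theorem
  of~\cite{APTT}.
\end{remark}

\section{Reflexivity}\label{reflexive}

Let $\mathcal W(T)$ be the closure of the polynomials in $T$ in the
weak operator topology. Recall that $T$ is \term{reflexive} if
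$\mathcal W(T)$ contains every operator that leaves invariant all
invariant subspaces of~$T$. In this section we refine the argument of
Section~\ref{typical} to show that a typical contraction has enough
invariant subspaces for this.

\begin{theorem}\label{refl}
  Every flexible operator is reflexive. Consequently, a typical member
  of $\C$ is reflexive.
\end{theorem}

\begin{proof}
  Let $T$ be flexible, and let $R$ leave invariant every invariant
  subspace of~$T$. We first show that
  \begin{equation}\label{small}
    \norm{\omega(x,f)}_*<\delta^2\quad\Longrightarrow\quad
    \abs{f(Rx)}\le2\delta\norm R\bigl(\norm x+\norm f+2\delta\bigr).
  \end{equation}
  Apply Lemma~\ref{correct} repeatedly, with $k=1$, $s^{11}=0$, and
  $\delta,\delta/2,\delta/4,\dots$. In the limit we obtain $x'$ and
  $f'$ with $\norm{x'-x}\le2\delta$, $\norm{f'-f}\le2\delta$ and
  $\omega(x',f')=0$. Thus $f'$ vanishes on the invariant subspace
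  $[T^nx']_{n\ge0}$, which contains~$Rx'$. So $f'(Rx')=0$, and
  \eqref{small} follows.

  By the Hahn--Banach theorem, to prove that $R\in\mathcal W(T)$ it
  suffices to show that
  \begin{displaymath}
    \sum_{i=1}^k\omega(x_i,f_i)=0\quad\Longrightarrow\quad
    \sum_{i=1}^kf_i(Rx_i)=0.
  \end{displaymath}
  Fix such $x_i$ and $f_i$, a number $K>0$ with
  $K^2>\max_i\norm{\omega(x_i,f_i)}_*$, and $0<\varepsilon<1$. The
  constants implied by the $O$ symbols below do not depend
  on~$\varepsilon$. For $i=1,\dots,k$ in turn, apply
  Definition~\ref{flexible}(b) to $s=-\omega(x_i,f_i)$, with
  $\delta=K$ and
  \begin{displaymath}
    E=\{x_i,Rx_i\}\cup\{u_l,Ru_l:l<i\},\qquad
    F=\{f_i,R^*f_i\}\cup\{g_l,R^*g_l:l<i\},
  \end{displaymath}
  and call the result $u_i,g_i$. By~\eqref{between}, the numbers
  $f_i(Ru_i)$, $g_i(Rx_i)$, and $g_l(Ru_i)$ for $l\ne i$ all have
  modulus less than~$\varepsilon$.

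  We have $\norm{\omega(x_i+u_i,f_i+g_i)}_*<3\varepsilon$.
  So~\eqref{small} gives
  \begin{displaymath}
    f_i(Rx_i)+g_i(Ru_i)=O(\sqrt\varepsilon)\qquad(i=1,\dots,k).
  \end{displaymath}
  On the other hand, $\omega\bigl(\sum u_i,\sum g_i\bigr)$ is within
  $k^2\varepsilon$ of $-\sum\omega(x_i,f_i)=0$. Using~\eqref{small}
  again, we get $\sum g_i(Ru_i)=O(\sqrt\varepsilon)$. Therefore
  $\sum f_i(Rx_i)=O(\sqrt\varepsilon)$, and we let $\varepsilon\to0$.
\end{proof}

\section{Hyperinvariant subspaces of typical contractions}\label{hyper}

A subspace is \term{hyperinvariant} for $T$ if it is invariant under
every operator commuting with~$T$. In this section $X$ is $\ell_p$
($1<p<\infty$) or $c_0$, and $\C=\mathcal B_1(X)$ carries SOT$^*$. A
$d\times d$ matrix is viewed as an operator on $\ell_p^d=P_dX$, and is
extended by zero to $X$ when necessary.

A matrix is \term{cyclic} if it has a cyclic vector or, equivalently,
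if its minimal and characteristic polynomials coincide. Every matrix
commuting with a cyclic matrix is a polynomial in it. We call a matrix
\term{simple} if the complex roots of its characteristic polynomial are
distinct and non-zero. Simple matrices are cyclic and invertible, and
they form a dense set.

The following two lemmas both prescribe a functional along an orbit.
The first is standard linear algebra. The second is a finite
dimensional variant of the construction for weighted shifts
in~\cite{APTT}.

\begin{lemma}\label{couple}
  If $C$ and $D$ are cyclic matrices, then there are matrices $K$ of
  arbitrarily small norm such that
  $\bigl(\begin{smallmatrix}C&0\\K&D\end{smallmatrix}\bigr)$ is cyclic.
\end{lemma}

\begin{proof}
  Let $b$ and $b'$ be cyclic vectors for $C$ and $D$, and let $d$ be
  the size of~$C$. Define a functional $\varphi$ by $\varphi(C^nb)=0$
  for $n<d-1$ and $\varphi(C^{d-1}b)=1$. Put $Ky=t\varphi(y)b'$, where
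  $t>0$ is small. Under the block matrix, the orbit of $(b,0)$ begins
  with
  \begin{displaymath}
    (b,0),\ (Cb,0),\ \dots,\ (C^{d-1}b,0),\ (C^db,tb').
  \end{displaymath}
  Its span therefore contains the first summand and $(0,b')$. Being
  invariant, it contains the second summand as well.
\end{proof}

\begin{lemma}\label{line}
  Let $C$ be a simple matrix with $\norm C<1$, and let
  $t=\omega_C(v,\varphi)$ satisfy $\sum_n\abs{t_n}<\varepsilon$. Then
  there is a cyclic matrix $D$ with $\norm D<1$ such that
  $\abs{t(q)}\le\varepsilon\norm{q(D)}$ for every polynomial~$q$.
\end{lemma}

\begin{proof}
  We may assume that $v\ne0$. Let $C$ act on $\ell_p^d$, and put
  $r=\norm C$. Since $t_n=O(r^n)$, we can choose $\rho\in(r,1)$ with
  $\sum_n\abs{t_n}\rho^{-n}<\varepsilon$. Put $\beta=\rho-r$. For
  $N\ge1$, let $a_0,\dots,a_{N-1}$ be the unit vector basis of
  $\ell_p^N$. Define $D$ on $\ell_p^N\oplus\ell_p^d$ to be $C$ on the
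  second summand, and
  \begin{displaymath}
    Da_n=\rho a_{n+1}\quad(n<N-1),\qquad
    Da_{N-1}=\beta\,\frac{C^Nv}{\norm{C^Nv}}.
  \end{displaymath}
  The second component of $D\bigl(\sum\alpha_na_n+y\bigr)$ has norm at
  most
  \begin{displaymath}
    \beta\abs{\alpha_{N-1}}+r\norm y
    \le\rho\max\bigl\{\abs{\alpha_{N-1}},\norm y\bigr\},
  \end{displaymath}
  and the first has norm $\rho\norm{\sum_{n<N-1}\alpha_na_n}$. Hence
  $\norm D\le\rho$. The matrix $D$ is block triangular. Its diagonal
  blocks are cyclic and have coprime characteristic polynomials, both
  of which divide the minimal polynomial of~$D$. So $D$ is cyclic.

  Define a functional $\psi$ by $\psi(a_n)=t_n\rho^{-n}$ for $n<N$, and
  by $\psi=\beta^{-1}\rho^{1-N}\norm{C^Nv}\,\varphi$ on~$\ell_p^d$. Then
  $\psi(D^na_0)=t_n$ for all $n\ge0$, that is,
  $t(q)=\psi\bigl(q(D)a_0\bigr)$. Finally,
  \begin{displaymath}
    \norm\psi\le\sum_{n<N}\abs{t_n}\rho^{-n}
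    +\beta^{-1}\rho\,(r/\rho)^N\norm v\norm\varphi,
  \end{displaymath}
  which is less than $\varepsilon$ when $N$ is large.
\end{proof}

\begin{lemma}\label{norming}
  Let $\mathcal V$ be a non-empty open subset of $\C$, let $x\in X$ and
  $f\in X^*$ be finitely supported, and let $\varepsilon>0$. There is a
  cyclic matrix $T_0$ on some $\ell_p^L$, with $x$ and $f$ supported on
  the first $L$ coordinates, such that $\norm{T_0}<1$,
  $T_0\in\mathcal V$, and
  \begin{displaymath}
    \abs{f\bigl(q(T_0)x\bigr)}\le
    \bigl(\norm{\omega_{T_0}(x,f)}_*+\varepsilon\bigr)
    \norm{q(T_0)}_{\ell_p^L\to\ell_p^L}
  \end{displaymath}
  for every polynomial~$q$.
\end{lemma}

\begin{proof}
  Take $M$ from Lemma~\ref{room}, so large that $x$ and $f$ are
  supported on the first $M$ coordinates. Replace the matrix given by
  that lemma with a simple $M\times M$ matrix $A$, at distance less
  than $\frac1{2M}$ from it and with $\norm A<1$. Put
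  $s=\omega_A(x,f)\in\ell_1$.

  Lemma~\ref{realize} provides a matrix $B$ with $\norm B<1$, together
  with $u$ and $g$, such that
  \begin{displaymath}
    \norm u\norm g\le\norm s_*+\varepsilon/2\quad\text{and}\quad
    \sum_n\abs{s_n-g(B^nu)}<\varepsilon/2.
  \end{displaymath}
  These conditions persist under small perturbations of~$B$. The
  matrices $B$ for which $A\oplus B$ is not simple form the zero set of
  a non-zero polynomial in the entries. So we may assume that
  $C=A\oplus B$ is simple. The sequence $t=s-\omega_B(u,g)$ equals
  $\omega_C\bigl((x,u),(f,-g)\bigr)$. Let $D$ be the matrix given for
  it by Lemma~\ref{line}, with $\varepsilon/2$ in place
  of~$\varepsilon$. By Lemma~\ref{couple}, there is $K$ with
  $\norm K<\frac1{2M}$ such that
  \begin{displaymath}
    T_0=\begin{pmatrix}A\oplus B&0\\K&D\end{pmatrix}
  \end{displaymath}
  is cyclic and has norm less than one. By Lemma~\ref{room},
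  $T_0\in\mathcal V$.

  The diagonal blocks of $q(T_0)$ are $q(A)\oplus q(B)$ and~$q(D)$.
  Hence $\omega_{T_0}(x,f)=s$, and
  \begin{displaymath}
    \abs{s(q)}\le\norm u\norm g\norm{q(B)}
    +\tfrac\varepsilon2\norm{q(D)}
    \le\bigl(\norm s_*+\varepsilon\bigr)\norm{q(T_0)}.
    \qedhere
  \end{displaymath}
\end{proof}

\begin{theorem}\label{commutant}
  Let $X=\ell_p$ with $1<p<\infty$, or $X=c_0$. For a typical $T$ in
  $\bigl(\mathcal B_1(X),\mathrm{SOT}^*\bigr)$, every invariant subspace
  of $T$ is hyperinvariant, and the commutant of $T$ is~$\mathcal W(T)$.
  In particular, $T$ has hyperinvariant half-spaces.
\end{theorem}

\begin{proof}
  Let $x$ and $f$ be finitely supported and of norm at most one, and
  let $\varepsilon>0$. Consider the set $\mathcal H$ of those $T\in\C$
  for which
  \begin{displaymath}
    \abs{f(Rx)}\le\norm{\omega_T(x,f)}_*+3\varepsilon
  \end{displaymath}
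  for every contraction $R$ commuting with~$T$. We claim that
  $\mathcal H$ has dense interior.

  Given a non-empty open set $\mathcal V$, take $T_0\in\mathcal V$ and
  $L$ from Lemma~\ref{norming}. Write $P=P_L$ and
  $s=\omega_{T_0}(x,f)$. On the space of $L\times L$ matrices, the
  kernel of the linear map $S\mapsto T_0S-ST_0$ consists of the
  polynomials in~$T_0$. So there is a constant $\kappa$ such that each
  $S$ is within $\kappa\norm{T_0S-ST_0}$ of such a polynomial. For
  $\theta>0$, the conditions
  \begin{displaymath}
    \norm{(T-T_0)P}<\theta,\quad\norm{P(T-T_0)}<\theta,\quad
    \norm{\omega_T(x,f)-s}_*\le\varepsilon
  \end{displaymath}
  hold on an SOT$^*$-neighbourhood of $T_0$; for the third we use
  Lemma~\ref{continuity}. Let $T$ be in this neighbourhood, let $R$ be
  a contraction commuting with $T$, and put $S=PRP$. Since
  $PT_0=T_0P=T_0$ and $TR=RT$,
  \begin{displaymath}
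    T_0S-ST_0=P(T_0-T)RP-PR(T_0-T)P.
  \end{displaymath}
  This operator has norm at most~$2\theta$. Hence there is a polynomial
  $q$ with $\norm{S-q(T_0)}\le2\kappa\theta$ on~$\ell_p^L$. By
  Lemma~\ref{norming},
  \begin{displaymath}
    \abs{f(Rx)}=\abs{f(Sx)}
    \le\bigl(\norm s_*+\varepsilon\bigr)(1+2\kappa\theta)+2\kappa\theta.
  \end{displaymath}
  If $\theta$ was chosen small enough, the right hand side is at most
  $\norm s_*+2\varepsilon\le\norm{\omega_T(x,f)}_*+3\varepsilon$. This
  proves the claim.

  Now let $x$ and $f$ run through countable dense subsets of the unit
  balls, and let $\varepsilon=1,\frac12,\frac13,\dots$. By Baire's
  theorem and~\eqref{bilinear}, a typical $T$ satisfies
  \begin{displaymath}
    \abs{f(Rx)}\le\norm R\,\norm{\omega_T(x,f)}_*
  \end{displaymath}
  for all $x\in X$, all $f\in X^*$, and all $R$ commuting with~$T$. Let
  $Y$ be an invariant subspace of such a~$T$. If $x\in Y$ and
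  $f\in Y^\perp$ then $\omega_T(x,f)=0$, so that $f(Rx)=0$. Thus
  $RY\subseteq Y$, and $Y$ is hyperinvariant. Theorem~\ref{refl} now
  shows that, for a typical $T$, the commutant is contained in
  $\mathcal W(T)$. The opposite inclusion always holds. The last
  assertion follows from Corollary~\ref{answer}.
\end{proof}

\begin{remark}
  Unlike the results of Sections~\ref{typical} and~\ref{reflexive},
  Theorem~\ref{commutant} does depend on the topology. By~\cite{EM},
  the commutant of an SOT-typical contraction on complex $\ell_2$ is
  not commutative. Our argument does not decide whether an SOT-typical
  contraction on $\ell_p$ with $1<p<2$, or on $c_0$, has a non-trivial
  hyperinvariant subspace.
\end{remark}

\end{document}
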